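\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,algorithm,algpseudocode}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\newcommand{\X}{\bm X}
\newcommand{\Q}{\bm Q}
\newcommand{\U}{\bm U}
\newcommand{\h}{\bm h}
\newcommand{\g}{\bm g}
\newcommand{\vv}{\bm v}
\newcommand{\z}{\bm z}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Optimal Beamforming Rank and Global Sum Secrecy Rate Maximization
for Full-Duplex Two-Way Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two full-duplex nodes exchange confidential messages through a multi-antenna
relay, which uses Alamouti-based rank-two beamforming and artificial noise (AN)
against $K$ single-antenna eavesdroppers. For $K=1$, Li, Ma and Han showed that
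semidefinite relaxation (SDR) yields a rank-two stationary solution of the sum
secrecy rate maximization (SSRM) problem. We determine the optimal beamforming
rank for every $K$, and we replace stationarity by global optimality. For $K=1$,
one information beam and one AN beam are optimal, and an exact global solution
can be computed in polynomial time. For every $K\ge2$, rank two is sufficient
and can be necessary. The largest gain of rank two over rank one is
$\log K+O(1)$; without direct links to the eavesdroppers, its supremum over $K$
is exactly one bit. For arbitrary $K$, a solution within $\varepsilon$ of the
global optimum can be found in time polynomial in the input length and
$1/\varepsilon$. We also prove that deciding whether the optimal rate is
positive is NP-hard when $K$ is part of the input, and that a polynomial
dependence on $1/\varepsilon$ is necessary under the exponential time
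hypothesis. The rank bounds and the algorithms allow energy-harvesting
constraints.
\end{abstract}

\section{Introduction}

A full-duplex (FD) relay can receive two messages while it forwards earlier
ones. With several antennas, it can also protect these messages by shaping its
beams and sending artificial noise (AN). The resulting design problems are
nonconvex and are commonly treated by semidefinite relaxation (SDR). Two
questions then arise: how many beams are needed to realize a solution of the
relaxation, and whether the relaxation, which is itself nonconvex, can be solved
globally.

Much is known when there is one confidential receiver. Li and Ma~\cite{LiMa}
proved that one information beam is then optimal for any number of
eavesdroppers, and solved the problem by a line search over semidefinite
programs. Mei \emph{et al.}~\cite{Mei} added a multicast service and bounded the
number of search points needed for a given accuracy. For two-way relaying
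without secrecy, a rank-one SDR result was given in~\cite{Zhang}. When a
relaxation has a rank-two solution, the beamformed Alamouti scheme~\cite{Wu}
can realize it.

The closest work to ours is that of Li, Ma and Han~\cite{LMH}. They studied sum
secrecy rate maximization (SSRM) in an FD two-way relay network with one
eavesdropper, who hears the relay and both sources. Their main result
\cite[Theorem~1]{LMH} extracts a stationary solution of rank at most two from
any limit point of a minorization-maximization (MM) iteration. Their Theorems~2
and~3 cover inexact updates and energy harvesting. The rank bound comes from
counting seven or eight linear constraints, so it does not extend to a second
eavesdropper, and stationarity gives no bound on the distance to the optimum.
Later work has treated related FD models~\cite{Okandeji,LZLW} and global secrecy
optimization in integrated sensing and communication~\cite{To}. We know of no
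earlier result that determines the rank needed in the SSRM problem, or its
complexity.

In this work we answer both questions for any number $K$ of eavesdroppers. The
contributions are as follows.
\begin{itemize}
\item The smallest beamforming rank that is always optimal is $\min\{K,2\}$, and
the reduction to this rank preserves stationarity (Theorem~\ref{thm:rank}). In
the setting of~\cite{LMH}, Alamouti coding is therefore never needed.
\item The largest gain of rank two over rank one is $\log K+O(1)$. Without
direct links it is at most one bit, and this constant is sharp
(Theorem~\ref{thm:gain}).
\item For fixed $K$, the SSRM problem can be solved exactly in polynomial time.
For arbitrary $K$, it has a fully polynomial additive approximation scheme
(Theorem~\ref{thm:global}).
\item For arbitrary $K$, it is NP-hard even to decide whether the optimal rate
is positive (Theorem~\ref{thm:hard}).
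\end{itemize}

Several of our tools are borrowed. Lemma~\ref{lem:rank} is the standard rank
reduction of~\cite{Huang}. Moving residual signal covariance into an auxiliary
signal at fixed total covariance is an idea used in joint radar and
communication~\cite{Liu}; we apply it to a signal shared by two receivers. The
search over rate targets follows~\cite{LiMa,Mei}. The hardness proof follows the
principle that one nonconvex direction can make a problem NP-hard~\cite{PV}, and
uses the Klee--Minty cube, whose large two-dimensional shadows were found
in~\cite{Gartner}.

\subsection{Organization and Notations}

Section~\ref{sec:model} states the problem. Section~\ref{sec:rank} treats the
beamforming rank, Section~\ref{sec:global} treats global optimization, and
Section~\ref{sec:conclusion} concludes. The longer proofs are in the Appendix.

Logarithms are natural. We write $(\cdot)^H$ for the conjugate transpose,
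$(\cdot)^\dagger$ for the pseudoinverse, $\bm e_j$ for a coordinate vector, and
$\X\succeq\bm0$ for a Hermitian positive semidefinite matrix. The \emph{gain} of
$\X$ along $\h$ is $\X[\h]\triangleq\h^H\X\h$.

\section{System Model and Problem Formulation}\label{sec:model}

We use the transmission scheme and the rate expressions of~\cite[Sec.~II]{LMH}.
Alice and Bob communicate through an amplify-and-forward relay, and $K\ge1$
noncolluding single-antenna Eves listen.

\subsection{Rates at Alice and Bob}

The relay transmits in the null space of its self-interference channel. We
identify this space with $\mathbb C^n$ through an orthonormal basis, and denote
the resulting channels to Alice, Bob and Eve~$k$ by
$\h_A,\h_B,\g_k\in\mathbb C^n$. The forwarded signal is normalized to unit
power. The fractions of this power due to Alice, Bob and the relay noise are
$\rho_A,\rho_B,\rho_0>0$, and we put $\rho=\rho_A+\rho_B=1-\rho_0$.

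Let $\bm W\in\mathbb C^{n\times2}$ be the Alamouti beamformer, let
$\X=\bm W\bm W^H$, and let $\Q$ be the AN covariance. Single-beam transmission
corresponds to $\rank\X\le1$. The legitimate rates are
\begin{equation}\label{eq:RAB}
R_A=\log\Big(1+\frac{\rho_B\X[\h_A]}{\rho_0\X[\h_A]+\Q[\h_A]+c_A}\Big),\quad
R_B=\log\Big(1+\frac{\rho_A\X[\h_B]}{\rho_0\X[\h_B]+\Q[\h_B]+c_B}\Big),
\end{equation}
where $c_A,c_B>0$ are the powers of noise plus residual self-interference.

\subsection{Rates at the Eves}

Eve~$k$ observes each pair of symbols twice, once over the direct links and once
through the relay. Let $\theta_k\ge0$ be the total power she receives over the
direct links, and let $\sigma_k^2>0$ be her noise power. The two observations
have signal powers $\theta_k$ and $\rho\X[\g_k]$. Their interference-plus-noise
powers are, respectively,
\[
x_k=\sigma_k^2+(\X+\Q)[\g_k],\qquad y_k=x_k+\theta_k-\rho\X[\g_k].
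\]
The squared correlation coefficient of the two signal components does not depend
on $(\X,\Q)$; call it $1-\mu_k\in[0,1]$. Expanding the $2\times2$ determinant
that defines Eve's sum rate in~\cite{LMH} gives\footnote{We take the determinant
as the definition. The constant $\theta_2$ printed in the expanded formula
of~\cite{LMH} omits the source powers in its cross term. When $\theta_k=0$, the
value of $\mu_k$ is immaterial.}
\begin{align}
e^{R_k}&=1+\frac{\theta_k}{x_k}
 +\frac{\rho\X[\g_k]}{y_k}\Big(1+\frac{\mu_k\theta_k}{x_k}\Big)\label{eq:RE1}\\
&=\frac{(x_k+\theta_k)(x_k+\mu_k\theta_k)}{x_ky_k}
 +\frac{(1-\mu_k)\theta_k}{x_k}.\label{eq:RE2}
\end{align}
The second form follows from $\rho\X[\g_k]=x_k+\theta_k-y_k$.

\subsection{Sum Secrecy Rate Maximization Problem}

For a power budget $P>0$, let
\[
\D=\{(\X,\Q):\ \X,\Q\succeq\bm0,\ \Tr(\X+\Q)\le P,\
(\X+\Q)[\g_k]\ge E_k\ \ \forall k\}.
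\]
The numbers $E_k$ are energy-harvesting (EH) requirements, and taking all
$E_k=0$ removes them. We assume $\D\ne\emptyset$. The SSRM problem is
\begin{equation}\label{eq:ssrm}
\phi^\star=\max_{(\X,\Q)\in\D,\ \rank\X\le2}\phi(\X,\Q),\qquad
\phi\triangleq R_A+R_B-\max_{1\le k\le K}R_k .
\end{equation}
Its SDR omits the rank constraint. For $K=1$, \eqref{eq:ssrm} covers both the
SSRM problem of~\cite{LMH} and its EH extension.

Our examples use $c_A=c_B=\sigma_k^2=1$, $\rho_A=\rho_B$, $\mu_k=0$ and $E_k=0$;
we call such instances \emph{standard}. All of them occur in the physical model.
Indeed, take one receive antenna at the relay, equal source powers, equal
source-to-relay channels, and equal direct links from the two sources to each
Eve. The relay noise power then sets any $\rho_0\in(0,1)$, and the direct links
set any $\theta_k\ge0$.

\section{SDR Tightness and the Optimal Beamforming Rank}\label{sec:rank}

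\subsection{The Optimal Rank}

We first fix the meaning of stationarity. Take weights $\xi_k\ge0$ that sum to
one and vanish unless $R_k$ is maximal. Take multipliers $\gamma,\nu_k\ge0$ that
vanish unless the corresponding power or EH constraint is active. Put
\[
\mathcal L=R_A+R_B-\sum_k\xi_kR_k-\gamma\Tr(\X+\Q)+\sum_k\nu_k(\X+\Q)[\g_k].
\]
A pair in $\D$ is a Karush--Kuhn--Tucker (KKT) point of the SDR if, for some
such choice,
\begin{equation}\label{eq:kkt}
\bm Y\triangleq-\nabla_{\X}\mathcal L\succeq\bm0,\qquad
\bm Z\triangleq-\nabla_{\Q}\mathcal L\succeq\bm0,\qquad
\bm Y\X=\bm Z\Q=\bm0 .
\end{equation}
If $\X=\bm W\bm W^H$, then \eqref{eq:kkt} gives $\bm Y\bm W=\bm0$. Hence
$(\bm W,\Q)$ is also a KKT point of the problem written in the beamformer.

\begin{Lemma}[cf.~\cite{Huang}]\label{lem:rank}
Given $\X\succeq\bm0$ and $p$ vectors, there is $\X'\succeq\bm0$ with the same
gains along these vectors, with range contained in that of $\X$, and with
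$\Tr\X'\le\Tr\X$ and $(\rank\X')^2\le p$.
\end{Lemma}

A proof is included in Appendix~\ref{app:lemma}. Our first main result is the
following.

\begin{Theorem}\label{thm:rank}
(a) For every $(\X,\Q)\in\D$ there is $(\X',\Q')\in\D$ with the same $R_A$ and
$R_B$, with no larger $R_k$ for any $k$, and with
\begin{equation}\label{eq:ranks}
\rank\X'\le\min\{K,2\},\qquad \rank\Q'\le\lfloor\sqrt{K+2}\rfloor .
\end{equation}
In particular, the SDR is tight for every $K$.

(b) If $(\X,\Q)$ is a KKT point of the SDR, then so is $(\X',\Q')$, with the
same value of $\phi$.

(c) For every $K\ge2$ there is an instance with $n=2$, no direct links and no EH
constraints in which every optimal $\X$ has rank two.
\end{Theorem}

The proof is in Appendix~\ref{app:rank}. For $K=1$, each matrix enters the rates
through only three gains, so Lemma~\ref{lem:rank} can be applied to the two
matrices separately. Used at an MM limit point, this replaces rank two by rank
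one in~\cite[Theorems~1--3]{LMH}, and makes the AN rank one as well.

For general $K$, we turn into AN the part of the signal that neither Alice nor
Bob receives. This step keeps $\X+\Q$ fixed and does not use the Eves' channels.
Rank two therefore remains optimal under any constraints on $\X+\Q$, such as
per-antenna limits, and for the worst case over any set of Eve channels.

With one Eve and generic channels, no reduction is needed at all.

\begin{Prop}\label{prop:generic}
Let $K=1$, let $\bm H=[\h_A\ \h_B\ \g_1]$ have rank three, and put
$\bm C=(\bm H^H\bm H)^{-1}$. If $C_{12}C_{23}C_{31}\notin[0,\infty)$, then every
KKT point of the SDR has $\rank\X\le1$ and $\rank\Q\le1$. The hypotheses hold
almost surely if $n\ge3$ and $\bm H$ has a density on $\mathbb C^{n\times3}$.
\end{Prop}

The proof is in Appendix~\ref{app:generic}. The proposition covers the default
simulation setting of~\cite{LMH}, which has $n=3$ and Gaussian channels.

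\subsection{The Gain of Rank Two over Rank One}

Let $\phi_1^\star$ be the optimal value of \eqref{eq:ssrm} under the constraint
$\rank\X\le1$. Let $\Gamma_K$ be the supremum of $\phi^\star-\phi_1^\star$ over
instances with $K$ Eves and no EH constraints. Let $\Gamma_K^0$ be the same
supremum over instances with all $\theta_k=0$. Theorem~\ref{thm:rank} gives
$\Gamma_1=0$ and $\Gamma_2^0>0$.

\begin{Theorem}\label{thm:gain}
For $K\ge2$,
\[
\log K-O(1)\le\Gamma_K\le\log(48K),\qquad
\log\Big(1+\cos\frac\pi K\Big)\le\Gamma_K^0\le\log2 .
\]
\end{Theorem}

The proof is in Appendix~\ref{app:gain}. The two cases differ because the
forwarded signal also jams the direct links. A rank-two signal can do so for all
Eves in a plane, whereas a single beam always has a null in that plane.

\section{Global Solution of the SSRM Problem}\label{sec:global}

A stationary solution can be arbitrarily far from optimal, even for $K=1$.
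Consider the standard instance with $n=1$, $h_A=h_B=1$, $g_1=2$, $\theta_1=0$,
$P\ge2$ and $\rho_0=1/P$. Here $\phi(0,Q)=0$ for all $Q$, and
$\partial\phi/\partial X=-3\rho<0$ at the origin. The origin is thus a KKT point
and a local maximizer, with value zero. However,
\[
\phi(P,0)=2\log(1+\rho P/4)-\log(1+4\rho P/5)=\log P-O(1).
\]

\subsection{Convexity at Fixed Rate Targets}

Eve's rate has convex sublevel sets, even in the presence of direct links.

\begin{Lemma}\label{lem:convex}
For all $\tau_A,\tau_B,T>0$, the following set is compact and convex:
\[
\mathcal C(\tau_A,\tau_B,T)=\{(\X,\Q)\in\D:\ e^{R_A}\ge\tau_A,\
e^{R_B}\ge\tau_B,\ e^{R_k}\le T\ \ \forall k\}.
\]
\end{Lemma}

\begin{IEEEproof}
Compactness follows from continuity of the rates on $\D$. The conditions on
$R_A$ and $R_B$ are linear once the denominators in \eqref{eq:RAB} are cleared.
Fix $k$, drop the subscript, and set
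\[
b=(1-\mu)\theta/T,\qquad t=x-b,\qquad \alpha=\theta+b,\qquad
\beta=\mu\theta+b .
\]
By \eqref{eq:RE2}, $e^{R_k}\le T$ is equivalent to
$(x+\theta)(x+\mu\theta)\le Tyt$. The left side and $y$ are positive, so this is
equivalent to
\begin{equation}\label{eq:convex}
t>0,\qquad t+\alpha+\beta+\alpha\beta/t\le Ty .
\end{equation}
This condition is convex, since $t,y$ are affine in $(\X,\Q)$ and
$\alpha\beta\ge0$.
\end{IEEEproof}

\subsection{Polynomial-Time Algorithms}

Assume now that the data of \eqref{eq:ssrm} have rational real and imaginary
parts, and let $L$ be the binary length of the input. All denominators in
\eqref{eq:RAB} and \eqref{eq:RE1} are at least
$\min_k\{c_A,c_B,\sigma_k^2\}$ on $\D$. Hence every rate is Lipschitz on $\D$
with constant $2^{\poly(L)}$, and takes values in $[0,\bar R]$ for a computable
positive integer $\bar R\le\poly(L)$. Algorithm~\ref{alg} searches over the
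targets in Lemma~\ref{lem:convex}.

\begin{algorithm}
\caption{Global $\varepsilon$-solution of problem~\eqref{eq:ssrm}}\label{alg}
\begin{algorithmic}[1]
\State Set $\lambda=1+\varepsilon/6$, and choose $J=O(\bar R/\varepsilon)$ with
$\lambda^{J-1}\ge e^{\bar R}$.
\For{$\tau_A,\tau_B\in\{\lambda^{-1},1,\ldots,\lambda^J\}$}
\State Let test $j$ be a search for a point of
$\mathcal C(\tau_A,\tau_B,\lambda^j)$ by the ellipsoid method.
\State If test $J$ succeeds, bisect on $\{-1,\ldots,J\}$ until test $j$ succeeds
and test $j-1$ fails. Store the point found by test $j$.
\EndFor
\State Take the best stored point and apply the map \eqref{eq:convert} to it.
\end{algorithmic}
\end{algorithm}

\begin{Theorem}\label{thm:global}
Let $d\le\min\{n,K+2\}$ be the dimension of the span of
$\h_A,\h_B,\g_1,\ldots,\g_K$.

(a) For bounded $d$, an exact global solution of \eqref{eq:ssrm}, with algebraic
entries and satisfying \eqref{eq:ranks}, can be computed in time $\poly(L)$. In
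particular, for $K=1$, a globally optimal pair of one information beam and one
AN beam can be computed in polynomial time.

(b) Let $n$ and $K$ be arbitrary, and let the input include a rational interior
point of $\D$. For rational $\varepsilon\in(0,1]$, Algorithm~\ref{alg} returns a
rational feasible point of \eqref{eq:ssrm} with
$\phi\ge\phi^\star-\varepsilon$. It makes $O(J^2\log J)$ convex feasibility
tests and runs in time $\poly(L,1/\varepsilon)$.
\end{Theorem}

The proof is in Appendix~\ref{app:global}. Without EH constraints,
$\X=\Q=P\bm I/(4n)$ is an interior point, so part~(b) needs no extra input.
Part~(a) uses real quantifier elimination and is meant as a complexity
statement.

\subsection{Hardness for Many Eavesdroppers}

It is natural to ask whether part~(a) holds without a bound on $d$. Unless
$\mathrm P=\mathrm{NP}$, it does not. Recall that the exponential time
hypothesis (ETH)~\cite{IP} asserts that, for some $c_0>0$, 3-SAT on $m$
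variables cannot be decided in time $2^{c_0m}$ times a polynomial in the input
length.

\begin{Theorem}\label{thm:hard}
Deciding whether $\phi^\star>0$ is NP-hard, even with real channels,
$\h_A=\h_B$, no direct links and no EH constraints. Moreover:

(a) Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always attains
a positive fraction of $\phi^\star$, and no algorithm attains
$\phi^\star-\varepsilon$ in time $\poly(L,\log(1/\varepsilon))$.

(b) Under ETH, there is $c>0$ such that no algorithm attains
$\phi^\star-\varepsilon$ in time $\varepsilon^{-c}\poly(L)$.
\end{Theorem}

The proof is in Appendix~\ref{app:hard}. The Eves are placed so close to the
legitimate channel that the first-order terms of $\phi$ cancel at low power. The
sign of $\phi$ then compares a polyhedral function, chosen through the Eves,
with $1/\|\vv\|^2$ on a hyperplane. This comparison can encode a Boolean
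formula.

\section{Conclusion}\label{sec:conclusion}

For AN-aided FD two-way relaying, one beam is optimal against one eavesdropper,
and two beams are optimal against any number. The SSRM problem can be solved
exactly in polynomial time for a fixed number of eavesdroppers. In general it is
NP-hard, but has a fully polynomial additive approximation scheme. These results
concern the rate expressions of the scheme in~\cite{LMH}, not the secrecy
capacity of the network. We have not determined the best exponent of
$1/\varepsilon$, or the best bound on the AN rank for $K\ge2$.

\appendix

\subsection{Proof of Lemma~\ref{lem:rank}}\label{app:lemma}

Consider the positive semidefinite matrices with the prescribed gains and with
range inside that of $\X$. Among those of least trace, choose $\X'=\U\U^H$ of
least rank $r$, where $\U$ has $r$ columns. If $r^2>p$, there is a nonzero
Hermitian $\bm S$ such that all $p$ gains of $\U\bm S\U^H$ vanish. The matrix
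$\U(\bm I+t\bm S)\U^H$ is admissible for small $t$ of either sign, so
$\Tr(\U\bm S\U^H)=0$. Now choose $t$ so that $\bm I+t\bm S$ is positive
semidefinite and singular. This lowers the rank at the same trace, a
contradiction.

\subsection{Proof of Theorem~\ref{thm:rank}}\label{app:rank}

\emph{Step 1: conversion to AN (used for $K\ge2$).}
Write $\X=\U\U^H$ and $\bm H_0=[\h_A\ \h_B]$. Let $\bm\Pi$ be the orthogonal
projector onto the range of $\U^H\bm H_0$, and define
\begin{equation}\label{eq:convert}
\X_1=\U\bm\Pi\U^H=\X\bm H_0(\bm H_0^H\X\bm H_0)^\dagger\bm H_0^H\X,\qquad
\bm\Delta=\X-\X_1,\qquad \Q_1=\Q+\bm\Delta .
\end{equation}
Then $\X_1,\bm\Delta\succeq\bm0$, $\rank\X_1\le2$ and $\bm\Delta\bm H_0=\bm0$.
Also $\X_1+\Q_1=\X+\Q$. So the new pair lies in $\D$ and has the same $R_A$,
$R_B$ and $x_k$. Each $y_k$ increases by $\rho\bm\Delta[\g_k]\ge0$. By
\eqref{eq:RE2}, no $R_k$ increases.

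Suppose that \eqref{eq:kkt} holds. Since $\bm0\preceq\X_1,\bm\Delta\preceq\X$,
we have $\bm Y\X_1=\bm Y\bm\Delta=\bm0$. Computing the derivative of
$\mathcal L$ in the direction $(-\bm\Delta,\bm\Delta)$ in two ways gives
\[
-\rho\sum_k\xi_k\frac{\partial R_k}{\partial y_k}\,\bm\Delta[\g_k]
=\Tr(\bm Y\bm\Delta)-\Tr(\bm Z\bm\Delta)=-\Tr(\bm Z\bm\Delta).
\]
By \eqref{eq:RE2}, $\partial R_k/\partial y_k<0$. The left side is therefore
nonnegative and the right side is nonpositive. It follows that
$\bm Z\bm\Delta=\bm0$, and that $\bm\Delta[\g_k]=0$ whenever $\xi_k>0$. The Eves
with $\xi_k>0$ keep their gains and still attain the maximal rate. Hence $\phi$,
$\bm Y$ and $\bm Z$ are unchanged, and \eqref{eq:kkt} holds at $(\X_1,\Q_1)$.

\emph{Step 2: separate rank reductions.}
Apply Lemma~\ref{lem:rank} to the current AN covariance and the $K+2$ channel
vectors. If $K=1$, apply it also to $\X$. All gains are preserved and no trace
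increases. This proves (a).

At a KKT point, $\bm Y$ and $\bm Z$ are unchanged by this step, because they
depend only on the gains and the multipliers. The range inclusions preserve
$\bm Y\X=\bm Z\Q=\bm0$. It remains to check that the power constraint stays
active when $\gamma>0$. We have $\bm Z=\gamma\bm I-\sum_{\h}a_{\h}\h\h^H$ with
real $a_{\h}$, the sum running over the channels. Thus $\Tr(\bm Z\Q)=0$ gives
$\gamma\Tr\Q=\sum_{\h}a_{\h}\Q[\h]$, both before and after the reduction. So
$\Tr\Q$ is preserved, and likewise $\Tr\X$. This proves (b).

\emph{Step 3: rank two can be necessary.}
For a standard instance with $\rho_A=\rho_B=\rho_0=1/3$ and all $\theta_k=0$,
\begin{equation}\label{eq:FG}
R_i=F\Big(\frac{\X[\h_i]}{1+\Q[\h_i]}\Big)\ \ (i=A,B),\qquad
R_k=G\Big(\frac{\X[\g_k]}{1+\Q[\g_k]}\Big),
\end{equation}
where $F(u)=\log\frac{3+2u}{3+u}$ and $G(u)=\log\frac{3+3u}{3+u}$. Their
derivatives are positive and strictly decreasing:
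\[
F'(u)=\frac3{(3+2u)(3+u)},\qquad G'(u)=\frac2{(1+u)(3+u)} .
\]
Take $P=1$, $\h_A,\h_B=(4,\pm3)^T$ and $\g_1,\g_2=(4,\pm\mathrm i)^T/10$. For
$K>2$, repeat an Eve. Put
\[
a=16X_{11}+9X_{22},\qquad b=(16X_{11}+X_{22})/100,\qquad t=\Tr\X .
\]
The legitimate gains of $\X$ are $a\pm24\operatorname{Re}X_{12}$, and its gains
at the Eves are $b\pm0.08\operatorname{Im}X_{12}$. The mean of $\Q[\g_1]$ and
$\Q[\g_2]$ is at most $0.16(1-t)$. The larger of two fractions is at least the
sum of their numerators over the sum of their denominators. With concavity of
$F$, this gives
\begin{equation}\label{eq:Psi}
\phi\le\Psi(X_{11},X_{22})\triangleq2F(a)-G(u),\qquad
u=\frac b{1.16-0.16t}.
\end{equation}
Note that $u\le a/100$ and $a\le16$. For $\X\ne\bm0$, the derivative of
$\Psi(sX_{11},sX_{22})$ at $s=1$ is
\[
2aF'(a)-uG'(u)\frac{1.16}{1.16-0.16t}
\ge a\Big(\frac6{665}-\frac23\cdot\frac{1.16}{100}\Big)>0 .
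\]
So $\Psi$ is maximized only where $t=1$. There it equals
$\psi(z)=2F(9+7z)-G(0.01+0.15z)$ with $z=X_{11}$, and
\[
\psi'(0)\ge\frac16-\frac1{10}>0,\qquad
\psi'(1)=\frac{42}{665}-\frac{0.3}{1.16\cdot3.16}<0 .
\]
Every maximizer of $\Psi$ therefore has $X_{11},X_{22}>0$.

A diagonal $\X$ with $t=1$ gives equality in \eqref{eq:Psi}. Hence every optimal
pair maximizes $\Psi$, has $\Q=\bm0$, and gives equality in \eqref{eq:Psi}.
Strict concavity of $F$ forces $\operatorname{Re}X_{12}=0$, and strict
monotonicity of $G$ forces $\operatorname{Im}X_{12}=0$. Thus $\rank\X=2$, which
proves (c).

\subsection{Proof of Proposition~\ref{prop:generic}}\label{app:generic}

We have $\bm Y=\gamma\bm I-\bm H\bm D\bm H^H$, where $\bm D$ is real and
diagonal and $D_{11}=\partial R_A/\partial\X[\h_A]>0$. Therefore
\[
\bm M\triangleq(\bm H\bm C)^H\bm Y(\bm H\bm C)=\gamma\bm C-\bm D\succeq\bm0 .
\]
The $(1,1)$ entry shows that $\gamma>0$. Hence the null space of $\bm Y$ lies in
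the range of $\bm H$, and $\bm Y$ and $\bm M$ have the same nullity. If this
nullity were at least two, then $\bm M=\bm m\bm m^H$ for some $\bm m$, and
\[
\gamma^3C_{12}C_{23}C_{31}=M_{12}M_{23}M_{31}=|m_1m_2m_3|^2\ge0,
\]
contrary to the hypothesis. So $\bm Y\X=\bm0$ gives $\rank\X\le1$. The matrix
$\bm Z$ has the same form, with the same $\gamma>0$ and another real diagonal
matrix, so $\rank\Q\le1$ as well.

For $n\ge3$, every positive definite $3\times3$ matrix occurs as $\bm C$. Hence
$\operatorname{Im}(C_{12}C_{23}C_{31})$ is a nonzero rational function of the
real and imaginary parts of $\bm H$. It is defined and nonzero almost
everywhere.

\subsection{Proof of Theorem~\ref{thm:gain}}\label{app:gain}

For the upper bounds, let $(\X,\Q)$ be optimal, with $\X=\U\U^H$ and
$\U\in\mathbb C^{n\times2}$. We keep $\Q$ fixed.

\emph{Upper bound on $\Gamma_K$.}
If $\vv$ is uniform on the unit sphere of $\mathbb C^2$ and $\X[\h]>0$, then
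$|\h^H\U\vv|^2/\X[\h]$ is uniform on $[0,1]$. Since
$\frac14+\frac14+K\cdot\frac1{3K}<1$, a union bound gives a unit $\vv$ for which
$\X'=\U\vv\vv^H\U^H\preceq\X$ keeps at least $1/4$ of each legitimate gain and
at least $1/(3K)$ of each Eve's gain. Each legitimate rate falls by at most
$\log4$. In \eqref{eq:RE1}, $1/x_k$ grows by a factor of at most $3K$. The ratio
$\X[\g_k]/y_k$ does not grow, because
$y_k=\rho_0\X[\g_k]+\Q[\g_k]+\sigma_k^2+\theta_k$. So $R_k$ grows by at most
$\log(3K)$, and the total loss is at most $\log(48K)$.

\emph{Upper bound on $\Gamma_K^0$.}
The traceless Hermitian $2\times2$ matrices form a real space of dimension
three. So one of them, $\bm S\ne\bm0$, satisfies $(\U\bm S\U^H)[\h_i]=0$ for
$i=A,B$. Its orthonormal eigenvectors $\vv_1,\vv_2$ have opposite eigenvalues,
and hence $|\h_i^H\U\vv_j|^2=\X[\h_i]/2$. Choose $j$ with
$\|\U\vv_j\|^2\le\Tr\X/2$. Then $\X'=2\U\vv_j\vv_j^H\U^H\preceq2\X$ is feasible
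and preserves $R_A$ and $R_B$. By \eqref{eq:RE1} with $\theta_k=0$, each
$e^{R_k}$ at most doubles.

\emph{Lower bound on $\Gamma_K$.}
Let $m\ge2$. Take the standard instance with $n=2$, $P=m^2$, $\rho_0=1/P$,
$\theta_k=P$, $\h_A=\bm e_1$ and $\h_B=\bm e_2$. The $\g_k$ are the unit vectors
along $(1,z)^T$ and $(z,1)^T$, where the real and imaginary parts of $z$ range
over the multiples of $1/m$ in $[-1,1]$. Thus $K=2(2m+1)^2$. The pair
$(P\bm I/2,\bm0)$ has $e^{R_A},e^{R_B}\ge P/8$ and $e^{R_k}\le4$, so
$e^{\phi^\star}\ge P^2/256$.

Now let $\X=\bm w\bm w^H$. If $|w_1|\le|w_2|$, some grid point satisfies
$|w_1+\bar zw_2|\le|w_2|/m\le1$; the other case is symmetric. So some Eve has
$\X[\g_k]\le1$. For her, $x_k\le2(1+q)$, where $q=\max\{Q_{11},Q_{22}\}$.
Therefore
\[
e^{\phi}\le\frac{(1+P)\big(1+P/(1+q)\big)}{1+P/(2(1+q))}\le2(1+P)\le4P .
\]
The gap is at least $\log(P/1024)=\log K-O(1)$. Repeating Eves extends the bound
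to all $K$.

\emph{Lower bound on $\Gamma_K^0$.}
Take the standard instance with $n=2$, $P\ge1$, $\theta_k=0$,
$\h_A=\sqrt{2P}\bm e_1$, $\h_B=\sqrt{2P}\bm e_2$ and
$\g_k=(1,e^{2\pi\mathrm ik/K})^T$. For fixed $P$, $\phi$ converges uniformly on
$\D$ as $\rho_0\to0$, so we may compute at $\rho_0=0$. The pair
$(P\bm I/2,\bm0)$ gives $e^\phi=(1+P^2/2)^2/(1+P)\sim P^3/4$.

For $\X=\bm w\bm w^H$, put $n_j=1+2PQ_{jj}$ and $S=\max_k|\g_k^H\bm w|^2$. Then
\[
1+\Q[\g_k]\le n_1n_2,\qquad S\ge2\big(1+\cos(\pi/K)\big)|w_1w_2|,\qquad
|w_1w_2|\le P/2 .
\]
Consequently,
\[
e^\phi\le\frac{(1+P|w_1|^2/n_1)(1+P|w_2|^2/n_2)}{1+S/(n_1n_2)}
\le1+P^2+\frac{P^2|w_1w_2|^2}{n_1n_2+S}
\le1+P^2+\frac{P^3}{4(1+\cos(\pi/K))}.
\]
Letting $P\to\infty$ proves the bound.

\subsection{Proof of Theorem~\ref{thm:global}}\label{app:global}

\emph{Part (a).}
We use the following result~\cite{BPR}. Consider a first-order formula over the
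reals with a bounded total number of variables, built from integer polynomials.
One can eliminate its quantifiers and, if the set it defines is nonempty,
compute a point of that set. The time is polynomial in the size of the formula
and in the degrees and coefficient lengths of the polynomials. The coordinates
are returned as rational functions of a specified real root of an integer
polynomial.

Let the columns of $\bm B\in\mathbb C^{n\times d}$ be a maximal independent set
of channel vectors. Compressing $\X$ and $\Q$ by the orthogonal projector onto
the range of $\bm B$ preserves all gains, and increases neither traces nor
ranks. By Theorem~\ref{thm:rank}, some optimal pair therefore has the form
\[
\X=\bm B\U_1\U_1^H\bm B^H,\qquad \Q=\bm B\U_2\U_2^H\bm B^H,
\]
where $\U_1$ has $\min\{K,2\}$ columns and $\U_2$ has
$\min\{d,\lfloor\sqrt{K+2}\rfloor\}$ columns. Collect the real and imaginary
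parts of $\U_1,\U_2$ in a vector $\bm s$. It has at most $4d+2d^2$ entries, and
at most $12$ when $K=1$.

Let $\Sigma(\bm s,t)$ state that the pair is feasible and that
$e^{R_A+R_B}\ge te^{R_k}$ for all $k$. After the positive denominators are
cleared, $\Sigma$ consists of $2K+1$ polynomial inequalities of bounded degree,
with coefficients of length $\poly(L)$. The global solutions of this form are
defined by
\[
\Sigma(\bm s,t)\ \wedge\
\forall(\bm s',t')\,\big[\Sigma(\bm s',t')\Rightarrow t'\le t\big].
\]
The quoted result produces one in polynomial time.

\emph{Part (b).}
We use the central-cut ellipsoid method~\cite[Sec.~3.2]{GLS}. It takes a closed
convex set inside a known ball, an exact polynomial-time separation routine, and
a volume threshold. It either finds a rational point of the set or certifies
that the volume is below the threshold. Its time is polynomial in the dimension
and in the encoding lengths of these inputs.

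The sets $\mathcal C(\tau_A,\tau_B,T)$ lie in the ball of radius $P$ and have
such a routine. First check the semidefinite constraints by Gaussian
elimination, the linear constraints, and the conditions $t>0$ in
\eqref{eq:convex}. Then use the gradient of any violated convex inequality in
\eqref{eq:convex}. All grid values have length $\poly(L,1/\varepsilon)$.

Let $R_A^\star$, $R_B^\star$ and $R_E^\star=\max_kR_k^\star$ be the rates at an
optimal point. Some pair of grid values satisfies
\[
\lambda^{-2}e^{R_i^\star}<\tau_i\le\lambda^{-1}e^{R_i^\star},\qquad i=A,B .
\]
Fix this pair and let $T\ge\lambda e^{R_E^\star}$. By the Lipschitz bound,
$\mathcal C(\tau_A,\tau_B,T)$ contains every point of $\D$ within distance
$\varepsilon2^{-\poly(L)}$ of the optimal point. The set $\D$ contains a ball of
radius $2^{-\poly(L)}$ around the given rational interior point. Contracting
this ball towards the optimal point gives a ball of radius
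$\varepsilon2^{-\poly(L)}$ inside $\mathcal C(\tau_A,\tau_B,T)$. Set the
threshold of all tests below the volume of such a ball. Then, for this pair,
every test with $T\ge\lambda e^{R_E^\star}$ succeeds.

In particular, test $J$ succeeds. Test $-1$ always fails, because $R_k\ge0$. The
bisection keeps a failing lower index and a successful upper index, so it ends
with a success at some $j$ and a failure at $j-1$. The failure implies
$\lambda^j<\lambda^2e^{R_E^\star}$. The stored point therefore satisfies
\[
\phi\ge\log\tau_A+\log\tau_B-j\log\lambda
\ge\phi^\star-6\log\lambda\ge\phi^\star-\varepsilon .
\]
Stored points are compared through the rational numbers $e^\phi$. Finally, the
map \eqref{eq:convert} uses rational arithmetic, gives $\rank\X\le2$, and does
not decrease $\phi$.

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Take a 3-SAT formula on $m$ variables. We construct in polynomial time an
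instance with
\begin{equation}\label{eq:gap}
\phi^\star\ge2^{-O(m)}\ \text{ if the formula is satisfiable},\qquad
\phi^\star=0\ \text{ otherwise}.
\end{equation}
The sign of $\phi$ at a rational point can be computed exactly. So all claims
follow from \eqref{eq:gap}, with $\varepsilon=2^{-O(m)}$ chosen as half of the
lower bound. Set
\[
\kappa=1/8,\qquad\delta=\kappa^{2m}/10,\qquad\eta=\delta^3/8 .
\]

\emph{Step 1: encoding the formula by a parabola.}
For $\z\in\mathbb R^m$ put $z_{m+1}=0$. Give variable $j$ the value $z_j$ and
its negation the value $1-z_j$. Consider the inequalities
\[
0\le z_j\le1,\qquad\kappa z_{j+1}\le z_j\le1-\kappa z_{j+1}\qquad
(1\le j\le m),
\]
and require also that the literal values in each clause sum to at least $7/8$.
Let $V(\z)\ge0$ be the largest violation of these inequalities. Define
$\ell(\z)=\sum_{j=1}^m\kappa^{2j-2}(z_j-\kappa z_{j+1})$. Telescoping gives
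\begin{equation}\label{eq:telescope}
\ell(\z)-z_1^2=\sum_{j=1}^m\kappa^{2j-2}
(z_j-\kappa z_{j+1})(1-z_j-\kappa z_{j+1}).
\end{equation}

Given a satisfying assignment, define $z_m,\ldots,z_1$ in turn by
$z_j=1-\kappa z_{j+1}$ for a true variable and $z_j=\kappa z_{j+1}$ for a false
one. Then $\z\in[0,1]^m$, and every true literal has value at least $7/8$. Hence
\begin{equation}\label{eq:yes0}
V(\z)=0,\qquad\ell(\z)=z_1^2 .
\end{equation}

Suppose instead that the formula is unsatisfiable and $V(\z)\le\delta$. Some
$z_j$ lies in $(1/4,3/4)$. Otherwise, a clause falsified by rounding $\z$ would
have sum at most $3/4<7/8-\delta$. For this $j$, both factors in parentheses in
\eqref{eq:telescope} exceed $1/10$, so the term exceeds
$\kappa^{2m-2}/100=6.4\delta$. In every other term both factors lie in
$[-\delta,2]$, so these terms sum to at least $-2\delta\cdot64/63$. Thus
\begin{equation}\label{eq:no0}
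\ell(\z)\ge z_1^2+2\delta .
\end{equation}

\emph{Step 2: replacing the parabola by $1/\|\vv\|^2$.}
Index $\mathbb R^{m+1}$ from $0$, and put
\begin{align*}
\vv(\z)&=(1,\ 1+\delta z_1,\ \delta^2z_2,\ \ldots,\ \delta^2z_m)^T,\\
\Phi(\z)&=\frac12-\frac{\delta z_1}2+\frac{\delta^2}4\big(\ell(\z)-\delta\big)
+\frac2\delta V(\z).
\end{align*}
The map $\z\mapsto\vv(\z)$ is an affine bijection onto the hyperplane $v_0=1$.
The function $\Phi$ is a maximum of $K$ affine functions, where $K$ is $4m+1$
plus the number of clauses. So $\Phi(\z)=\max_k\bm f_k^T\vv(\z)$ for explicitly
computable rational vectors $\bm f_k$ of norm $2^{O(m)}$. We claim that
\begin{align}
\text{satisfiable}&\ \Longrightarrow\
\Phi(\z)\le\|\vv(\z)\|^{-2}-\eta\ \text{ and }\ \|\vv(\z)\|^2\le4
\ \text{ for some }\z,\label{eq:yes1}\\
\text{unsatisfiable}&\ \Longrightarrow\
\Phi(\z)\ge\|\vv(\z)\|^{-2}+\eta\ \text{ for all }\z.\label{eq:no1}
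\end{align}

Let $p(t)=\frac12-\frac t2+\frac{t^2}4>0$. We have the identity
\[
\frac1{1+(1+t)^2}=\frac{p(t)}{1+t^4/4}.
\]
It gives $\|\vv(\z)\|^{-2}\le p(\delta z_1)$ for all $\z$. For $\z\in[0,1]^m$ it
also gives
\[
\|\vv(\z)\|^{-2}\ge p(\delta z_1)-\frac{\delta^4}8-\frac{(m-1)\delta^4}4
\ge p(\delta z_1)-\eta,
\]
because $m\delta\le1/2$. The point in \eqref{eq:yes0} has
$\Phi(\z)=p(\delta z_1)-2\eta$ and $\|\vv(\z)\|^2\le4$. This proves
\eqref{eq:yes1}.

Now let the formula be unsatisfiable. If $V\le\delta$, then \eqref{eq:no0} gives
$\Phi(\z)\ge p(\delta z_1)+2\eta$. If $V>\delta$, then $|z_j|\le1+V$ and
$|\ell(\z)|\le2(1+V)$. In this case
$\Phi(\z)\ge\frac12-\delta(1+V)+2V/\delta\ge2$, while $\|\vv(\z)\|^{-2}\le1$.
This proves \eqref{eq:no1}.

\emph{Step 3: the relay instance.}
Choose a positive integer $\Lambda=2^{O(m)}$ with $\Lambda\ge\max_k\|\bm f_k\|$.
Take the standard instance of the type in \eqref{eq:FG} with $n=m+1$ and
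\[
P=\frac\eta{3\Lambda^2},\qquad\chi=\frac P{12},\qquad
\h_A=\h_B=\bm e_0,\qquad\g_k=\bm e_0+\chi\bm f_k .
\]
Write $u=X_{00}/(1+Q_{00})\in[0,P]$ and $u_k=\X[\g_k]/(1+\Q[\g_k])$. For
$0\le u\le1$, direct substitution gives
\[
2F(u)=G\big(u(1+\omega(u))\big),\qquad
\omega(u)=\frac u6+\frac{u^3}{6(18+6u-u^2)} .
\]
Therefore
\begin{equation}\label{eq:phi}
\phi=G\big(u(1+\omega(u))\big)-\max_kG(u_k),\qquad
\frac u6\le\omega(u)\le\frac u6+\frac{u^3}{108}\le\frac13 .
\end{equation}

\emph{Step 4: satisfiable formulas.}
Take $\vv$ from \eqref{eq:yes1}, and let $\X=P\vv\vv^T/\|\vv\|^2$ and
$\Q=\bm0$. Then $u=P/\|\vv\|^2\ge P/4$. Since $4\chi\Lambda^2\le\eta$,
\[
u_k=u(1+\chi\bm f_k^T\vv)^2
\le u\Big(1+\frac u6-2\chi\eta+4\chi^2\Lambda^2\Big)
\le u\big(1+\omega(u)-\chi\eta\big).
\]
On $[0,2]$ we have $G'\ge2/15$. So \eqref{eq:phi} gives
$\phi\ge\frac2{15}u\chi\eta\ge P^2\eta/360=2^{-O(m)}$.

\emph{Step 5: unsatisfiable formulas.}
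Suppose that some $(\X,\Q)\in\D$ has $\phi>0$. Then $X_{00}>0$. The real vector
$\vv=\operatorname{Re}(\X\bm e_0)/X_{00}$ has $v_0=1$. From
$\|\X\bm e_0\|^2\le X_{00}\Tr\X$ we get $u\le X_{00}\le P/\|\vv\|^2$. Since
$\X,\Q\succeq\bm0$, $\Tr\Q\le P$ and $\chi\Lambda\le1$,
\[
\X[\g_k]\ge X_{00}(1+2\chi\bm f_k^T\vv),\qquad
1+\Q[\g_k]\le(1+Q_{00})(1+3\chi\Lambda P).
\]
By \eqref{eq:phi}, $u_k<u(1+\omega(u))$ for every $k$. Hence
\[
1+2\chi\bm f_k^T\vv<(1+\omega(u))(1+3\chi\Lambda P)
\le1+\frac P{6\|\vv\|^2}+\frac{P^3}{108}+4\chi\Lambda P .
\]
Subtracting $1$ and dividing by $2\chi=P/6$ gives, for every $k$,
\[
\bm f_k^T\vv<\|\vv\|^{-2}+\frac{P^2}{18}+2\Lambda P\le\|\vv\|^{-2}+\eta .
\]
This contradicts \eqref{eq:no1}. Thus $\phi\le0$ on $\D$, with equality at the
origin, and \eqref{eq:gap} is proved.

\end{document}
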